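\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{GlobalTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title{Approximating Undirected Network Design under (Dis)economies of Scale:\\ Edges versus Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{energy efficient routing}, $N$ requests are routed in an undirected $n$-vertex graph, and a resource with load $l>0$ pays a startup cost plus a term proportional to $l^{\alpha}$. For networks built from a single technology, the best known approximation ratios are $O(\log^{\alpha}N)$ when the resources are the edges and $O(\log^{10\alpha+4}n)$ when they are the vertices. No known lower bound explains why $\alpha$ should appear in the exponent. We show that it disappears for edges and is unavoidable for vertices:
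(1) for edges, we give a deterministic combinatorial $O(\log n)$-approximation for every constant $\alpha$, arbitrary weights, and Steiner forest requests;
(2) for vertices, we give an $O((\log N/\log\log N)^{\alpha})$-approximation for every $\alpha>(1+\sqrt5)/2$, which includes the quadratic and cubic power models; and
(3) we prove that the latter ratio is optimal up to a constant factor, even for identical vertices, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$.
Both algorithms extend to real exponent polynomial costs and to mixed technologies. They rest on a greedy spanner whose edge lengths grow with the traffic that it reroutes.
\end{abstract}

\noindent\textbf{Keywords:} Approximation algorithms, hardness of approximation, network design, (dis)economies of scale, energy consumption, light spanners

\section{Introduction}

\paragraph{Generalized Network Design.}
We study the generalized network design model of Emek, Kutten, Lavi, and Shi \cite{EKLS18} in an undirected graph $G=(V,E)$ with $n$ vertices. The set $\cR$ of \emph{resources} is either $E$ or $V$. There are $N$ \emph{requests}. Request $i$ has a weight $w_i\in\mathbb{Z}_{\ge1}$ and must be given a \emph{reply} $p_i\subseteq\cR$. We consider two request types.
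\begin{itemize}[nosep]
\item A \emph{routing} request asks for a path between two terminals $s_i$ and $t_i$.
\item A \emph{multi-routing} request asks for a subgraph that connects every terminal pair in a given list. Set connectivity (Steiner tree) requests are a special case.
\end{itemize}
The \emph{load} of resource $e$ is $l_e=\sum_{i:e\in p_i}w_i$, and the goal is to minimize $\sum_eF_e(l_e)$.

\paragraph{(Dis)economies of Scale.}
Fix constants $\alpha_1,\dots,\alpha_q>1$, and let $\alpha=\max_j\alpha_j$ and $\beta=\min_j\alpha_j$. We use the \emph{real exponent polynomial (REP)} costs of \cite{EKLS18}: $F_e(0)=0$ and
\[
F_e(l)=\sigma_e+\sum_{j\in[q]}\xi_{e,j}\,l^{\alpha_j}\qquad\text{for }l>0,
\]
where the coefficients are non-negative and, for each $e$, some $\xi_{e,j}$ is positive. The startup cost $\sigma_e$ rewards sharing a resource and the other terms penalize it. The two effects balance near the \emph{break-even load} $\gamma_e$, and we measure the diversity of the network by the \emph{spread} $\kappa$ of these loads:
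\[
\gamma_e=\max\Big\{1,\ \min_j(\sigma_e/\xi_{e,j})^{1/\alpha_j}\Big\},
\qquad
\kappa=\frac{\max_e\gamma_e}{\min_e\gamma_e}.
\]
The framework of \cite{EKLS18} gives the ratio $O(\max_e\gamma_e)$, which can be polynomial in $N$. Much of the work on energy efficient routing \cite{AAZ16,AIK20,KNPS24} concerns \emph{homogeneous} networks, where every $F_e$ is a multiple of one function $\sigma+l^{\alpha}$, so that $\kappa=1$. The ratios known there are polylogarithmic, with exponents that grow with $\alpha$. The reason is the same in all of them: the algorithm overloads resources by a logarithmic factor or more, and the objective raises that factor to the power $\alpha$.

\paragraph{Main Results.}
We determine when this loss is necessary. For edges it is not.

\begin{GlobalTheorem}\label{thm:edges}
For edge resources, multi-routing requests, and REP costs, there is a deterministic combinatorial polynomial time algorithm with approximation ratio $O(\kappa\log n)$.
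\end{GlobalTheorem}

For vertices it is, and we find its exact order.

\begin{GlobalTheorem}\label{thm:vertices}
For vertex resources, routing requests, and REP costs, there is a deterministic polynomial time algorithm with approximation ratio
\[
O\Big(\kappa\Big(\frac{\log N}{\log\log N}\Big)^{\alpha}\Big)\ \text{ if }\alpha>1+\frac1\beta,
\qquad\text{and}\qquad
O\big(\kappa\log^{1+1/\beta}N\big)\ \text{ otherwise.}
\]
\end{GlobalTheorem}

\begin{GlobalTheorem}\label{thm:hard}
Fix $\alpha>1$. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$, every randomized polynomial time algorithm for routing requests with vertex resources has approximation ratio $\Omega((\log n/\log\log n)^{\alpha})$. This holds even if all weights are $1$, all vertices have the same cost function $\sigma+l^{\alpha}$, and $\log N=\Theta(\log n)$.
\end{GlobalTheorem}

With a single exponent, the condition $\alpha>1+1/\beta$ reads $\alpha>(1+\sqrt5)/2\approx1.618$. In this range, Thm.~\ref{thm:vertices} and~\ref{thm:hard} settle the approximability of homogeneous routing with vertex resources up to a constant factor. Two gaps remain in the homogeneous setting. For vertices with $\alpha\le(1+\sqrt5)/2$, our exponents $\alpha$ and $1+1/\alpha$ leave the ratio undetermined. For edges, we do not prove that $\log n$ is optimal.

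\subsection{Comparison to Existing Results}

\paragraph{Edge Resources.}
Andrews et al.~\cite{AFZZ12} introduced routing with startup costs and proved a hardness bound of roughly $\log^{1/4}n$. Andrews, Antonakopoulos, and Zhang \cite{AAZ16} gave the first polylogarithmic approximation for homogeneous networks. Antoniadis et al.~\cite{AIK20} improved it to $O(\log^{\alpha}N)$ for unit weights. Thm.~\ref{thm:edges} removes $\alpha$ from the exponent and allows arbitrary weights and Steiner forest requests. When $N$ is much smaller than $n$, our method also recovers the bound of \cite{AIK20} deterministically (Remark~\ref{rem:N}).

\paragraph{Vertex Resources.}
Krishnaswamy, Nagarajan, Pruhs, and Stein \cite{KNPS24} obtained the ratio $O(\log^{10\alpha+4}n)$ for homogeneous networks. For $\alpha=3$, Thm.~\ref{thm:vertices} lowers the exponent from $34$ to $3$. The best previous lower bound that we know of is the $\Omega(\log N)$ bound inherited from node weighted Steiner tree \cite{KR95}. The algorithm of \cite{KNPS24} goes through a bicriteria approximation for network design with hard vertex capacities, where an $\Omega(\log\log n/\log\log\log n)$ capacity violation was known to be necessary \cite{AZ07}. We raise this bound to $\Omega(\log n/\log\log n)$ for algorithms with polylogarithmic cost (Corollary~\ref{cor:cap}).

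\paragraph{Mixed Technologies.}
The $O(\max_e\gamma_e)$ ratio of \cite{EKLS18} was later achieved online \cite{NW24,LLN26}. These results also cover directed graphs and unrelated weights, which ours do not. In our setting, the magnitude of the break-even loads is replaced by their spread, at the price of a polylogarithmic factor. Table~\ref{tab} summarizes the upper bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
paper & resources & restrictions & approx.\ ratio\\ \hline
\cite{EKLS18,NW24,LLN26} & either & none & $O(\max_e\gamma_e)$\\ \hline
\cite{AAZ16} & edges & homogeneous & $\operatorname{polylog}(N)\cdot\log^{\alpha-1}\max_iw_i$\\ \hline
\cite{AIK20} & edges & homogeneous, $w_i=1$ & $O(\log^{\alpha}N)$\\ \hline
Thm.~\ref{thm:edges} & edges & none & $O(\kappa\log n)$\\ \hline
\cite{KNPS24} & vertices & homogeneous & $O(\log^{10\alpha+4}n)$\\ \hline
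Thm.~\ref{thm:vertices} & vertices & $\alpha>1.62$ & $O(\kappa(\log N/\log\log N)^{\alpha})$\\ \hline
\end{tabular}
\caption{\label{tab}Routing requests in undirected graphs with a single exponent $\alpha$.}
\end{table}

\subsection{Paper Organization}
Sec.~\ref{sec:prelim} sets up notation and tools, and Sec.~\ref{sec:overview} outlines the arguments. The rerouting procedure shared by both algorithms is described in Sec.~\ref{sec:alg} and analyzed in Sec.~\ref{sec:analysis}. Thm.~\ref{thm:edges}, \ref{thm:vertices}, and~\ref{thm:hard} are proved in Sec.~\ref{sec:edges}, \ref{sec:vertices}, and~\ref{sec:hard}, respectively.

\section{Preliminaries}\label{sec:prelim}

Hidden constants depend only on $q$ and $\alpha_1,\dots,\alpha_q$, and we count the evaluation of a power as one operation. For a vector $y$ and a set $Q$, we write $y(Q)=\sum_{e\in Q}y_e$, and $\one_Q$ is the indicator vector of $Q$. Vector inequalities are coordinatewise. A resource set \emph{joins} two vertices if it contains all the resources of some path between them. It suffices to find, for every request, a set that joins its terminal pairs, since pruning the set cannot increase the cost.

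\paragraph{Normalization.}
Let $\gamma=\min_e\gamma_e$. Until Sec.~\ref{sec:hard}, loads are measured in units of $\gamma$, so request $i$ has weight $d_i=w_i/\gamma$. Put
\[
\phi_e(x)=\sum_j\xi_{e,j}(\gamma x)^{\alpha_j},\qquad c_e=\sigma_e+\phi_e(1)>0,\qquad\Phi(l)=\sum_e\phi_e(l_e).
\]
A solution with load vector $l$ costs at most $c(\supp l)+\Phi(l)$. Let $C^*$ and $l^*$ be the cost and the load vector of an optimal solution.

\begin{lemma}\label{lem:norm}
$c(\supp l^*)=O(C^*)$ and $\ip{c}{l^*}+\Phi(l^*)=O(\kappa C^*)$.
\end{lemma}
\begin{proof}
Consider a resource $e\in\supp l^*$ and let $F$ be its cost in the optimal solution. If $\gamma_e=1$, then $\gamma=1$ and $c_e=F_e(1)\le F$. Otherwise, $\xi_{e,j}\gamma^{\alpha_j}\le\sigma_e$ for every $j$, so $c_e\le(q+1)F$. This proves the first bound.

Let $r=\gamma_e/\gamma\in[1,\kappa]$. If $l_e^*\le r$, then $c_el^*_e\le\kappa c_e$. If $l^*_e>r$, we use $\phi_e(r)\ge\sigma_e$ and convexity to get $c_el_e^*\le2\phi_e(r)l_e^*\le2r\phi_e(l_e^*)\le2\kappa F$. Finally, $\Phi(l^*)\le C^*$.
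\end{proof}

\paragraph{Surrogates and Tolls.}
A \emph{surrogate with step $\mu$} is a function $\Psi_b(h)=\sum_e\psi_e(h_e)$, where $\psi_e(x)=b_ex+\phi_e(x)$ and the vector $b$ satisfies $\phi_e(\mu)\le b_e\mu$ for all $e$. For example, $\Psi_c$ is a surrogate with step $1$. Each $\psi_e$ is convex and increasing, and
\[
\psi_e(sx)\le s^{\alpha}\psi_e(x)\ \ (s\ge1),\qquad x\psi_e'(x)\le\alpha\psi_e(x),\qquad\psi_e(x)\le2b_ex\ \ (x\le\mu).
\]
In particular, $\Psi_b(h+z)\le2^{\alpha}(\Psi_b(h)+\Psi_b(z))$. The \emph{toll} of $e$ under load vector $h$ is $y^h_e=\psi_e'(h_e+\mu)$. Tolls are positive and non-decreasing in $h$.

\begin{lemma}\label{lem:toll}
Let $\Psi$ be a surrogate with step $\mu$ and let $h,z\ge0$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $z_e\le\mu$ for all $e$, then $\Psi(h+z)-\Psi(h)\le\ip{y^h}{z}$.
\item $\ip{y^h}{h}\le\alpha2^{\alpha}\Psi(h)$.
\item For every constant $\delta>0$, we have $\ip{y^h}{z}\le\delta\Psi(h)+O(\Psi(z))$.
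\item If $\Psi(h)=O(\ip{y^h}{z}+\Psi(z))$, then $\Psi(h)=O(\Psi(z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue for one coordinate. Part (a) is convexity. For (b), if $h\ge\mu$, then $h\psi'(h+\mu)\le h\psi'(2h)\le\alpha2^{\alpha-1}\psi(h)$. If $h<\mu$, then $\psi'(h+\mu)\le\psi'(2\mu)\le\alpha2^{\alpha-1}\psi(\mu)/\mu\le\alpha2^{\alpha}b$, and $bh\le\psi(h)$.

For (c), let $s=\max\{1,\alpha2^{\alpha}/\delta\}$. If $z\le h/s$, then (b) gives $zy^h\le\delta\psi(h)$. Otherwise, (b) applied at $sz$ gives $zy^h\le zy^{sz}\le\alpha2^{\alpha}s^{\alpha-1}\psi(z)$. Part (d) is (c) with a small enough $\delta$.
\end{proof}

\paragraph{Steiner Forests and Light Spanners.}
We use two known results. An $s$-\emph{spanner} is a subgraph that preserves all distances up to factor $s$.

\begin{theorem}[\cite{AKR95,GW95}]\label{thm:sf}
Given edge costs $c$ and a list of vertex pairs, a combinatorial polynomial time algorithm finds a forest that connects every pair. Its cost is at most $2\ip{c}{z}$ for every $z\ge0$ that gives capacity at least $1$ to each cut separating a pair.
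\end{theorem}

\begin{theorem}[\cite{CW18}; see also \cite{Bod25}]\label{thm:light}
For every integer $k\ge1$, every graph with $\nu$ vertices and positive edge weights has a $4k$-spanner whose weight is $O(\nu^{1/k})$ times that of a minimum spanning forest. The hidden constant is absolute.
\end{theorem}

\paragraph{The Reference Solution.}
Serve the requests one by one, giving each a reply that minimizes the increase in $\Psi_c$ up to factor $2$. Such a reply is a forest found by Thm.~\ref{thm:sf}, or a shortest path. We call the result the \emph{reference solution} and denote its load vector by $L$. The following bound is standard \cite{AAG95,NW24,LLN26}.

\begin{lemma}\label{lem:ref}
$\Psi_c(L)=O(\kappa C^*)$.
\end{lemma}
\begin{proof}
Let $h=L+l^*$. Giving request $i$ its optimal reply $p_i^*$ would raise $\Psi_c$ by at most $d_i\,y^h(p_i^*)$. Hence $\Psi_c(L)\le2\ip{y^h}{l^*}$, and so $\Psi_c(h)=O(\ip{y^h}{l^*}+\Psi_c(l^*))$. Apply Lem.~\ref{lem:toll}(d) and Lem.~\ref{lem:norm}.
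\end{proof}

\section{Technical Overview}\label{sec:overview}

The reference solution pays little for load, but it may activate far too many lightly used resources. We keep only some of its pieces and send the remaining traffic on detours through them. Without diseconomies of scale, a light spanner does this job, as Mansour and Peleg observed \cite{MP94}. In our setting, a spanner may concentrate all detours on a few resources. We therefore run the greedy spanner algorithm of \cite{ADDJS93} with load dependent tolls, as used in online load balancing \cite{AAG95}. Rising tolls threaten the usual girth argument, because a piece may become too expensive to use after it was bought. We charge a fictitious load for every purchase, in the spirit of the hallucinated demands of \cite{AIK20}. The pieces that become expensive then pay for themselves. Greedy spanners have been related to congestion in \cite{HHT23} and used for buy-at-bulk design in \cite{GH26}.

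The procedure multiplies the rerouted load by about $\log n$, which in general costs a factor $\log^{\alpha}n$. For edges, we avoid this by rerouting at most $O(1/\log n)$ units of traffic from each edge. The amplified load then stays in the range where the surrogate is linear. To achieve this, we cut the reference replies at their heavily loaded edges and let the detours bypass those edges. A Gomory--Hu tree tells us where cutting is affordable.

A heavily loaded vertex cannot be bypassed in this way, so for vertices we pay the factor $\log^{\alpha}N$. The difficulty is to pay it only once. As in \cite{AAZ16,KNPS24}, we first gather small requests into clusters and look for highly connected subgraphs of the resulting demand graph. Gathering uses the spiders of \cite{KR95} with an LP based analysis as in \cite{GMNS99}, and takes $\Theta(\log N)$ phases. If each phase added a copy of the optimal load, the ratio would be $\log^{2\alpha}N$. We let only light clusters move, along nearly disjoint paths, and we let them meet only at vertices that all their members can afford. All phases together then add only a constant multiple of the optimal surrogate cost.

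The lower bound follows the approach of Andrews \cite{And04}, who combined a two prover system with a random graph of high girth. In our graph, every second vertex of every path belongs to a small set of \emph{relays}. Long detours cannot avoid the relays or be spread over additional ones, so their length is raised to the power $\alpha$.

\section{Algorithm Description}\label{sec:alg}

A \emph{link} $\ell$ consists of two distinct vertices, its \emph{endpoints}, and a resource set $Q_\ell$ that joins them. We view a set of links as a multigraph on the endpoints. The procedure \texttt{Alg-Detour} receives:
\begin{itemize}[nosep]
\item a surrogate $\Psi$ with step $\mu$, a number $0<\omega\le\mu$, and an integer $k\ge1$;
\item a set $\cD$ of \emph{demand} links, where $\ell\in\cD$ has a weight $d_\ell\le\omega$; and
\item a set $\cT$ of \emph{backbone} links in which the two endpoints of every demand link are connected.
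\end{itemize}
It maintains a vector $h$, initially zero, and a set of \emph{bought} links. The toll of link $\ell$ is $y^h(Q_\ell)$, and the toll of a path of links is the sum of their tolls. To \emph{buy} $\ell$ is to add $\omega\one_{Q_\ell}$ to $h$. Let $A=\alpha2^{\alpha+1}$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\texttt{Alg-Detour}
\begin{enumerate}[nosep]
\item Buy all links of $\cT$.
\item While some link of $\cD$ is unprocessed, take such a link $\ell$ of minimum current toll $r_\ell$.
\begin{enumerate}[nosep]
\item If the bought links contain a path of toll at most $4Akr_\ell$ between the endpoints of $\ell$, let $Q$ be the union of the resource sets on this path. Make $Q$ the \emph{route} of $\ell$ and add $d_\ell\one_Q$ to $h$.
\item Otherwise, buy $\ell$ and make $Q_\ell$ its route.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\section{Analyzing \texttt{Alg-Detour}}\label{sec:analysis}

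Let $\nu$ be an upper bound on the number of endpoints. Let $\widetilde L=\sum_{\ell\in\cD}d_\ell\one_{Q_\ell}$ be the load of the demand links, let $m=\sum_{\ell\in\cT}\one_{Q_\ell}$, and let $H$ be the final value of $h$.

\begin{theorem}\label{thm:detour}
The route of every demand link joins its endpoints. The routes induce load at most $H$, and $H_e\ge\omega$ for every resource $e$ that they use. Moreover,
\[
\Psi(H)=O\big(\Psi(k\widetilde L+\nu^{1/k}\omega m)\big).
\]
\end{theorem}
\begin{proof}
The first two sentences hold because $d_\ell\le\omega$ and routes consist of bought links. Let $Y=y^H$ and let $B$ be the set of bought demand links. Every update adds at most $\mu$ to each coordinate, and tolls never exceed $Y$. By Lem.~\ref{lem:toll}(a),
\begin{equation}\label{eq:main}
\Psi(H)\le\omega\ip{Y}{m}+4Ak\ip{Y}{\widetilde L}+\omega\sum_{\ell\in B}r_\ell.
\end{equation}
Call $\ell\in B$ \emph{stale} if $Y(Q_\ell)>Ar_\ell$, and \emph{fresh} otherwise.

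\begin{claim}
$\omega\sum_{\ell\text{ stale}}r_\ell\le\Psi(H)/2$.
\end{claim}
\begin{proof}
We have $H\ge\omega\sum_{\ell\in B}\one_{Q_\ell}$. The left side is thus at most $\ip{Y}{H}/A$, and Lem.~\ref{lem:toll}(b) applies.
\end{proof}

\begin{claim}
$\sum_{\ell\text{ fresh}}r_\ell=O(\nu^{1/k})\ip{Y}{m}$.
\end{claim}
\begin{proof}
Let $\Gamma$ be the multigraph formed by the backbone links, with weights $Y(Q_\ell)$, and the fresh links, with weights $r_\ell$. The toll of a link of $\Gamma$ never exceeds $A$ times its weight. The backbone spans every component of $\Gamma$, so a minimum spanning forest of $\Gamma$ weighs at most $\ip{Y}{m}$. By Thm.~\ref{thm:light}, it suffices to show that every $4k$-spanner of $\Gamma$ contains all fresh links.

Suppose that a fresh link $\ell$ is missing from such a spanner. Then $\ell$ lies on a cycle of $\Gamma$ of weight at most $(4k+1)r_\ell$. Let $\ell'$ be the fresh link of this cycle that was bought last. Tolls only increase and step 2 always takes the minimum, so $r_{\ell'}\ge r_\ell$. The rest of the cycle therefore weighs at most $4kr_{\ell'}$. When $\ell'$ was processed, the rest of the cycle was already bought and had toll at most $4Akr_{\ell'}$. So $\ell'$ would not have been bought, a contradiction.
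\end{proof}

Substituting both claims into \eqref{eq:main} gives $\Psi(H)=O(\ip{Y}{k\widetilde L+\nu^{1/k}\omega m})$. The theorem follows from Lem.~\ref{lem:toll}(d).
\end{proof}

\section{Edge Resources}\label{sec:edges}

Let $k=\lceil\log_2n\rceil$ and $\theta=1/k$. Using Thm.~\ref{thm:sf} with costs $c$, compute a forest $T_0$ that connects all terminal pairs of all requests. By Lem.~\ref{lem:norm}, $c(T_0)=O(C^*)$.

\paragraph{Classes.}
Give the edges capacities $x=L+\theta\one_{T_0}$ and compute a Gomory--Hu tree \cite{GH61}. This is a tree on $V$ in which the value of each edge is the capacity of the cut that it defines, and the smallest value on the path between two vertices is their minimum cut capacity. Root this tree and delete its edges of value less than $\theta$. Call the resulting components \emph{classes}. For a class $K$, let $S_K$ consist of the top vertex of $K$ and its descendants in the rooted tree. Then:
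\begin{enumerate}[label=(P\arabic*),nosep]
\item Two vertices are in the same class if and only if every cut between them has capacity at least $\theta$. In particular, every tree of $T_0$, and every edge with $L_e\ge\theta$, lies within one class.
\item The requests whose reference replies contain an edge leaving $S_K$ have total weight less than $\theta$.
\item If a class $K'\ne K$ meets $S_K$, then $S_{K'}\cap K=\emptyset$.
\end{enumerate}
Compute a forest $T$ that connects the vertices within each class. By (P1), Thm.~\ref{thm:sf} applies with $z=x/\theta$, so
\begin{equation}\label{eq:T}
c(T)\le2c(T_0)+2k\ip{c}{L}.
\end{equation}

\paragraph{Cutting the Reference Replies.}
Consider a terminal pair of request $i$. It lies in a tree $Z$ of the reference reply and, by (P1), in a single class $K$. Call the pair \emph{regular} if all vertices of $Z$ are in $S_K$, and \emph{exceptional} otherwise. Exceptional pairs are routed in $T_0$.

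By (P3), all regular pairs in the same tree $Z$ have the same class $K$. If $Z$ contains a regular pair, take a closed walk that starts in $K$ and traverses each edge of $Z$ twice, and cut it at every visit to $K$. Discard the pieces that start and end at the same vertex. A piece that consists of one edge with $L_e\ge\theta$ is \emph{direct} and is kept as it is. Every other piece becomes a demand link of weight $d_i$.

\begin{lemma}\label{lem:cut}
The exceptional pairs induce load at most $\theta\one_{T_0}$. Every demand link has weight less than $\theta$, and the load of the demand links satisfies $\widetilde L_e\le2\min\{L_e,\theta\}$.
\end{lemma}
\begin{proof}
An edge of $T_0$ lies within a class $K$ and is used only by exceptional pairs of that class. The reference reply of such a pair has an edge leaving $S_K$, so (P2) gives the first assertion.

By (P1), a piece whose edges all have $L_e\ge\theta$ is direct. So each demand link contains an edge with $d_i\le L_e<\theta$.

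An edge belongs to at most two pieces of each request, hence $\widetilde L_e\le2L_e$. Now let $L_e\ge\theta$ and let $K'$ be the class containing $e$. Suppose that $e$ belongs to a demand link cut from a tree $Z$ with class $K$. Then $K\ne K'$, since otherwise $e$ would be a direct piece. As $Z$ lies in $S_K$, property (P3) gives $S_{K'}\cap K=\emptyset$. But $Z$ meets both $K'$ and $K$, so it has an edge leaving $S_{K'}$. By (P2), $\widetilde L_e\le2\theta$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:edges}]
Run \texttt{Alg-Detour} on the demand links with surrogate $\Psi_c$ and $\omega=\mu=1$. The backbone consists of the edges of $T$, each forming a link by itself. This is a valid input, since both endpoints of a demand link are in the same class. The reply of request $i$ is the union of its direct pieces, the routes of its demand links, and the paths in $T_0$ of its exceptional pairs. It connects all pairs of the request.

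We have $n^{1/k}\le2$, and $k\widetilde L_e\le2$ by Lem.~\ref{lem:cut}. Since $\psi_e(x)=O(c_ex)$ for $x\le4$, Thm.~\ref{thm:detour} and \eqref{eq:T} give
\[
\Psi_c(H)=O\big(\ip{c}{k\widetilde L+2\one_T}\big)=O\big(k\ip{c}{L}+c(T_0)\big).
\]
The load of the solution is at most $L+H+\theta\one_{T_0}$. Every edge that it uses is in $T_0$, or has $L_e\ge\theta$, or has $H_e\ge1$. Its cost is therefore at most
\[
c(T_0)+k\ip{c}{L}+\ip{c}{H}+\Phi(L+H+\theta\one_{T_0})=O\big(c(T_0)+k\Psi_c(L)\big).
\]
By Lem.~\ref{lem:ref}, this is $O(\kappa\log n)\cdot C^*$.
\end{proof}

\begin{remark}\label{rem:N}
For routing requests, skipping the cutting step gives the ratio $O(\kappa\log^{\alpha}N)$. Requests with $d_i>1$ keep their reference paths, and the other reference paths are the demand links. The backbone links connect consecutive terminals along a tour of each tree of $T_0$, so $m\le2\cdot\one_{T_0}$. Apply Thm.~\ref{thm:detour} with $\nu=2N$, $k=\lceil\log_2(2N)\rceil$, and $\omega=1$.
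\end{remark}

\section{Vertex Resources}\label{sec:vertices}

We use $N$ only as an upper bound on the number of requests, so we may assume that it is large. Let $\epsilon\in(0,1)$ be a constant to be fixed in Lem.~\ref{lem:gather}, and set
\[
J=\lceil24\ln(2N)\rceil,\qquad\mu=J^{-1/\beta},\qquad\tau=\epsilon\mu,\qquad\theta=\frac{\tau}{16J}.
\]
Let $b=\mu^{\beta-1}c$ and $\Psi=\Psi_b$. Since $\phi_v(\mu)\le\mu^{\beta}c_v$, this is a surrogate with step $\mu$. Also, $\Psi\le\Psi_c$.

Consider the following relaxation. Request $i$ chooses a distribution over $s_i$--$t_i$ paths, and $f_{i,v}$ is the probability that its path contains $v$. We require $f_{i,v}\le x_v$, put $\bar L=\sum_id_if_i$, and minimize $\ip{c}{x}+\Psi_c(\bar L)$. Interpolating the convex terms linearly at the loads $0,1,2,4,\dots$ loses a constant factor and yields a flow LP of polynomial size. By Lem.~\ref{lem:norm}, we can thus compute a solution with
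\begin{equation}\label{eq:lp}
\ip{c}{x}+\Psi_c(\bar L)=O(\kappa C^*).
\end{equation}

\subsection{Gathering the Requests}

Requests with $d_i>\theta$ keep their reference paths. Every other request $i$ has two \emph{tokens} of weight $d_i$, called \emph{partners}, which start at $s_i$ and $t_i$. Tokens move in $G$, and the \emph{trace} of a token is the set of vertices that it has visited. A request and its tokens are \emph{live} until the request is \emph{settled}, after which the tokens never move. A \emph{pile} is the non-empty set of live tokens at one vertex, its \emph{position}. A pile is \emph{light} if its weight is at most $4\theta$, and \emph{heavy} otherwise.

We maintain a set $U$ of \emph{active} vertices that contains all traces. Initially, it consists of the starting points of the tokens. We also maintain a counter $a_v$ for every vertex, initially zero. The current \emph{budget} of a live request $i$ with traces $W$ and $W'$ is
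\[
\pi_i=y^a(W)+y^a(W')+2\ip{y^a}{f_i}.
\]
The budget $\pi_K$ of a pile $K$ is the smallest budget of a request with a token in $K$. Vertex $v$ is \emph{affordable} for $K$ if $y^a_v\le\pi_K$. Let $\bar c_v=0$ for $v\in U$ and $\bar c_v=c_v$ otherwise. Define $\dist_K(v)$ as the minimum of $\bar c(P\setminus\{v\})$ over the paths $P$ from the position of $K$ to $v$ whose vertices are all affordable for $K$. It is infinite if there is no such path.

As long as live requests remain, the algorithm runs a \emph{phase} of three steps.

\paragraph{Settle.}
Settle every request whose tokens share a vertex. View the other live requests as weighted edges between piles. While this graph has a $\theta$-edge-connected subgraph with at least two vertices, settle the requests of that subgraph and call them \emph{deferred}. Such a subgraph is found by splitting recursively along cuts of weight less than $\theta$.

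If no pile remains, stop. Otherwise, the recursive splitting shows that the remaining edges weigh less than $\theta$ times the number of piles. Hence at least half of the piles are light. Let $M$ be the number of light piles and let $\rho=5\ip{c}{x}/M$.

\paragraph{Attach.}
Let $X$ be the set of positions of the piles, each \emph{owned} by its pile. To \emph{attach} a light pile $K$ at a vertex $v$ along a path is to add the interior vertices of the path to $U$ and $X$, make $K$ their owner, and increase $a_v$ by the weight of $K$. No token moves yet. While fewer than $M/2$ piles are attached, apply the first of the following rules that is applicable.
\begin{enumerate}[nosep]
\item Suppose that an unattached light pile $K$ has $\dist_K(v)\le2\rho$ for some $v\in X$ other than its position. Follow a path attaining this distance, and attach $K$ at the first vertex of $X$ on it after the start.
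\item Suppose that for some $v\notin X$, the set $S$ of unattached light piles with $\dist_K(v)<\rho$ satisfies $|S|\ge2$ and $\bar c_v\le\rho|S|$. Add $v$ to $U$ and $X$, with no owner. Choose a maximal subset of $S$ of total weight at most $\mu$, and attach its piles at $v$ simultaneously, along paths attaining their distances.
\end{enumerate}
Light piles weigh at most $\mu/2$. So rule 2 attaches at least two piles, and it attaches weight more than $\mu/2$ unless it attaches all of $S$.

\paragraph{Move.}
An attached pile is \emph{grouped} if another pile is attached at the same vertex, or if that vertex is the position of a heavy pile. Every grouped pile moves along its path to the vertex at which it is attached.

The other attached piles are \emph{single}. Each of them is attached at a vertex owned by another light pile $K'$. The vertices owned by $K'$ form a path that starts at its position. List $K'$ first, followed by the single piles attached on this path in their order along it. The \emph{predecessor} of a single pile is the pile before it in this list.

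Among the piles that are not grouped, choose a maximal collection of disjoint pairs, each consisting of a single pile and its predecessor. In every pair, the former moves to the position of the latter. It goes forward along its own path, then backward along the path of $K'$, and then, unless the predecessor is $K'$, backward along the path of the predecessor.

\subsection{Analyzing the Gathering Phases}

\begin{lemma}\label{lem:rules}
While fewer than $M/2$ piles are attached, one of the two rules is applicable. Every vertex has at most one owner in each phase.
\end{lemma}
\begin{proof}
Suppose that rule 1 is not applicable. Then the paths in rule 2 meet $X$ only at their starting points. Two of them cannot share a vertex other than $v$, for then the pile with the larger budget could reach the position of the other at distance less than $2\rho$. This proves the second assertion.

Suppose that rule 2 is not applicable either. For an unattached light pile $K$, put $z_{K,v}=\min\{\bar c_v,\rho\}$ if $\dist_K(v)<\rho$, and $z_{K,v}=0$ otherwise. Since $X\subseteq U$ and rule 2 fails, $\sum_Kz_{K,v}\le c_v$ for every $v$.

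Fix such a pile $K$ and a request $i$ attaining its budget. By Markov's inequality, with probability at least $1/2$ the random path $P$ of request $i$ has $y^a(P)\le2\ip{y^a}{f_i}$. In that event, $P$ and the two traces of request $i$ contain a path from the position of $K$ to that of another pile, and all its vertices are affordable for $K$. Since rule 1 fails, this path has a first vertex with $\dist_K\ge\rho$. The vertices before it have $\dist_K<\rho$, and their $\bar c$-cost is at least $\rho$. Traces have $\bar c$-cost zero, so $\sum_{v\in P}z_{K,v}\ge\rho$.

Taking expectations gives $\sum_vz_{K,v}x_v\ge\rho/2$. Summing over more than $M/2$ piles gives $\ip{c}{x}\ge M\rho/4$, contradicting the choice of $\rho$.
\end{proof}

A token \emph{passes} $v$ in a phase if it moves in that phase and its walk visits $v$. There is one exception: the final vertex of a grouped move is not passed.

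\begin{lemma}\label{lem:phases}
At most $J$ phases reach the Move step. In each of them, the tokens that pass any given vertex have total weight at most $12\theta$.
\end{lemma}
\begin{proof}
Let $M'$ be the number of piles that are grouped or paired. By maximality, every other attached pile has its predecessor among these. A pile is the predecessor of at most two piles, so $3M'\ge M/2$. The moves reduce the number of piles by at least $M'/2\ge M/12$, which is at least a $1/24$ fraction of all piles. There are at most $2N$ piles initially, which gives the first assertion.

Only owned vertices are passed. A vertex owned by $K'$ can be passed by $K'$ itself, by the pile paired with $K'$, and by a pile that travels backward between two consecutive members of the list of $K'$. The intervals traveled by different pairs of this list are disjoint. Hence at most three light piles pass the vertex.
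\end{proof}

The next lemma is the reason for the budgets. It shows that the counters do not grow with the number of phases. From now on, $a$ and $U$ denote their final values.

\begin{lemma}\label{lem:arrive}
Let $z=\bar L+\tau\one_U$. Then $\Psi(a)=O(\Psi(z))$, with a constant that does not depend on $\epsilon$.
\end{lemma}
\begin{proof}
Consider the tokens whose last move is a grouped move. Call such a token \emph{late} if the last move of its partner is also grouped and takes place in an earlier phase, and \emph{early} otherwise. The partner of a late token is early. Let $a^1_v$ and $a^2_v$ be the total weights of the early and late tokens, respectively, that end at $v$.

In each phase, at most one single pile is attached at $v$. A token that reaches $v$ in a grouped move and moves again must pass $v$. By Lem.~\ref{lem:phases}, these two sources contribute at most $16\theta J=\tau$ to $a_v$. Therefore,
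\begin{equation}\label{eq:a}
a\le a^1+a^2+\tau\one_U.
\end{equation}

Charge every early or late token $u$ of request $i$ the amount $d_i\pi_i$, where $\pi_i$ is evaluated just before the attachment that leads to the last move of $u$. Each application of a rule adds at most $\mu$ to a counter, and does so at a vertex that is affordable for the attached piles. Moreover, the counter is always at least the part of $a^j_v$ attached so far. By Lem.~\ref{lem:toll}(a), $\Psi(a^1)$ is at most the total charge of the early tokens, and $\Psi(a^2)$ is at most that of the late tokens.

Let $Y=y^a$, and let $W_u$ be the set of all vertices that $u$ ever passes. When $u$ is charged, its trace is contained in $W_u$. At that time, every vertex in the trace of its partner $u'$ is in $W_{u'}$ or is the starting point of $u'$, with one exception: if $u$ is late, the trace also contains the final position $v'$ of $u'$. The starting point $v$ has $f_{i,v}=1$. Hence
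\[
\pi_i\le Y(W_u)+Y(W_{u'})+3\ip{Y}{f_i},
\]
with an additional term $Y_{v'}$ if $u$ is late. We sum over the tokens and apply Lem.~\ref{lem:phases} to obtain
\[
\Psi(a^1)\le6\ip{Y}{z},\qquad\Psi(a^2)\le6\ip{Y}{z}+\ip{Y}{a^1}.
\]
By Lem.~\ref{lem:toll}(c) and the first inequality, $\ip{Y}{a^1}\le\frac12 3^{-\alpha}\Psi(a)+O(\ip{Y}{z})$. By \eqref{eq:a}, $\Psi(a)\le3^{\alpha}(\Psi(a^1)+\Psi(a^2)+\Psi(z))$. Together, these give $\Psi(a)=O(\ip{Y}{z}+\Psi(z))$, and Lem.~\ref{lem:toll}(d) completes the proof.
\end{proof}

Let $\Lambda_v$ be the total weight of the tokens whose final traces contain $v$.

\begin{lemma}\label{lem:gather}
For a small enough constant $\epsilon$, we have $c(U)=O(J\kappa C^*)$ and $\Psi(\Lambda)=O(\kappa C^*)$.
\end{lemma}
\begin{proof}
The initial set $U$ costs at most $\ip{c}{x}$. In one phase, the interiors of the attachment paths add at most $2\rho M$ to $c(U)$. The vertices of rule 2 at which all of $S$ is attached add at most $\rho M$. Any other vertex $v$ of rule 2 has $a_v>\mu/2$, so $\psi_v(a_v)\ge\mu^{\beta}c_v/2=c_v/(2J)$. Hence
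\[
c(U)\le16J\ip{c}{x}+2J\Psi(a).
\]
Next, $\Psi(\tau\one_U)\le2\tau\mu^{\beta-1}c(U)=2\epsilon c(U)/J$. By Lem.~\ref{lem:arrive} and \eqref{eq:lp}, we get $\Psi(a)=O(\kappa C^*+\epsilon c(U)/J)$. For small enough $\epsilon$, the two inequalities yield $c(U)=O(J\kappa C^*)$ and $\Psi(a)+\Psi(\tau\one_U)=O(\kappa C^*)$.

Finally, a vertex in the trace of a token is its starting point, or is passed by it, or is the end of a grouped move. Thus $\Lambda\le2\bar L+\tau\one_U+a$.
\end{proof}

\subsection{Routing the Deferred Requests}

If a settled request is not deferred, then its two traces meet and so join its terminals. Every deferred request $i$ becomes a demand link of weight $d_i$ between the final positions of its tokens. The resource set of this link is the union of the two traces and the reference path. The load of these links satisfies
\begin{equation}\label{eq:Lt}
\widetilde L\le L+\Lambda,\qquad\text{and}\qquad\widetilde L_v\le L_v\ \text{ for }v\notin U.
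\end{equation}
The set $\cD$ of demand links is a union of $\theta$-edge-connected graphs, so each of its components is $\theta$-edge-connected.

Let $k\le J$ be an integer such that $\lambda=(2N)^{1/k}$ is at most $k$, and let $\omega=k\theta/\lambda$. Then $\theta\le\omega\le k\theta\le\mu$. Put $b'_v=b_v$ for $v\in U$ and $b'_v=c_v/\omega$ otherwise. Since $b'\ge b$, the function $\Psi'=\Psi_{b'}$ is a surrogate with step $\mu$. From here on, tolls refer to $\Psi'$.

\begin{lemma}\label{lem:backbone}
One can find in polynomial time a spanning forest $\cT$ of $\cD$ such that $m=\sum_{\ell\in\cT}\one_{Q_\ell}$ satisfies $\Psi'(k\theta m)=O(\Psi'(k\widetilde L))$.
\end{lemma}
\begin{proof}
Start from the empty forest. Repeatedly add a link that closes no cycle and has minimum toll under the current load vector $k\theta m$. Let $Y$ be the final toll vector, and let $\ell_1,\ell_2,\dots$ be the links of a minimum spanning forest under $Y$, in non-decreasing order of toll. In step $j$, one of $\ell_1,\dots,\ell_j$ closes no cycle. So Lem.~\ref{lem:toll}(a) gives $\Psi'(k\theta m)\le k\theta\sum_jY(Q_{\ell_j})$.

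Suppose that $p$ of the links $\ell_j$ have toll greater than $r$. Then the links of toll at most $r$ form at least $p$ components that are proper parts of components of $\cD$. Links of total weight at least $\theta$ leave each of them, so the links of toll greater than $r$ weigh at least $p\theta/2$. Integrating over $r$ gives $\sum_jY(Q_{\ell_j})\le(2/\theta)\ip{Y}{\widetilde L}$. Hence $\Psi'(k\theta m)\le2\ip{Y}{k\widetilde L}$, and Lem.~\ref{lem:toll}(d) applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:vertices}]
Run \texttt{Alg-Detour} with $\Psi'$, $\omega$, $k$, $\cD$, and a copy of $\cT$ as the backbone. Serve each deferred request by its two traces and the route of its link. Take $\nu=2N$, so that $\nu^{1/k}\omega=k\theta$. By Thm.~\ref{thm:detour}, Lem.~\ref{lem:backbone}, and \eqref{eq:Lt},
\[
\Psi'(H)=O\big(\Psi'(k\widetilde L)\big)=O\Big(k^{\alpha}\Psi(L+\Lambda)+\frac{k}{\omega}\ip{c}{L}\Big).
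\]
By Lem.~\ref{lem:ref} and~\ref{lem:gather}, this is $O(k^{\alpha}+\lambda/\theta)\cdot\kappa C^*$.

The load of the solution is at most $L+\Lambda+H$. Every vertex that it uses is in $U$, or has $L_v>\theta$, or has $H_v\ge\omega$. A vertex of the last kind outside $U$ satisfies $c_v\le b'_vH_v$. The cost of the solution is thus at most
\[
c(U)+\frac{\ip{c}{L}}{\theta}+\Psi'(H)+\Phi(L+\Lambda+H)=O\big(k^{\alpha}+\lambda\log^{1+1/\beta}N\big)\cdot\kappa C^*.
\]
If $\alpha\le1+1/\beta$, take $k=\lceil\log_2(2N)\rceil$, so that $\lambda\le2$. Otherwise, let $\delta=\frac12\min\{1,\alpha-1-1/\beta\}$ and $k=\lceil\log(2N)/(\delta\log\log N)\rceil$. Then $\lambda\le\log^{\delta}N$, and the term $k^{\alpha}$ dominates. In both cases, $\lambda\le k\le J$ for large $N$.
\end{proof}

\section{Hardness of Approximation for Vertex Resources}\label{sec:hard}

In this section, loads are measured in their original units. We use the following standard form of Label Cover. It is obtained by parallel repetition of the clause versus variable game for bounded occurrence 3SAT, followed by duplicating vertices to equalize the degrees.

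\begin{theorem}[\cite{ALMSS98,Raz98,Fei98}]\label{thm:lc}
There is a constant $\zeta>0$ with the following property. Given a 3SAT formula of size $n_0$ and an integer $r\ge1$, one can construct in time $n_0^{O(r)}$ a $\Delta$-regular bipartite graph on $M$ \emph{variables}, an alphabet $\Sigma$, and a relation $\Pi_{uv}\subseteq\Sigma^2$ with $1\le|\Pi_{uv}|\le|\Sigma|$ for each edge $uv$, where $\Delta,|\Sigma|\le2^{O(r)}$. If the formula is satisfiable, then some labeling of the variables satisfies all relations. Otherwise, no labeling satisfies more than a $2^{-\zeta r}$ fraction of them.
\end{theorem}

\paragraph{The Construction.}
Let $g=\lceil\log_2n_0\rceil$ and $B=g^{\eta}$, where $\eta\ge1$ is a constant. Choose $r=O(\log g)$ so that $(40B)^22^{-\zeta r}\le1/20$. Let $\gamma$ be the smallest multiple of $\Delta$ that is at least $50|\Sigma|+g^2$, and set
\[
D=10\gamma|\Sigma|^2,\qquad W=100D^{g+3}.
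\]
The graph $G$ has $MW$ \emph{relays} and, for each variable $u$ and label $a$, it has $W$ \emph{label vertices}, called the copies of $(u,a)$.

Every edge $uv$ of the Label Cover instance gives rise to $W\gamma/\Delta$ requests of weight $1$, so $N=MW\gamma/2$. The terminals $s_i$ and $t_i$ of such a request are random relays. For every $(a,b)\in\Pi_{uv}$, the request adds to $G$ the edges of a \emph{canonical path}
\[
s_i,\quad\text{a random copy of }(u,a),\quad\text{a random relay},\quad\text{a random copy of }(v,b),\quad t_i.
\]
All choices are uniform and independent. We call each choice a \emph{slot} of the request. A request has at most $5|\Sigma|$ slots, of which at most $3|\Sigma|$ are filled by relays. Note that every edge of $G$ connects a relay to a label vertex.

We have $n=MW(1+|\Sigma|)$ and $g\le\log_2n=O(g\log g)$. Hence $g=\Omega(\log n/\log\log n)$ and $\log N=\Theta(\log n)$, and the construction takes time $n_0^{O(\log\log n_0)}$.

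\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then with probability $1-o(1)$, some solution uses at most $2MW$ vertices and has maximum load at most $3\gamma$.
\end{lemma}
\begin{proof}
Fix a satisfying labeling and route each request along the corresponding canonical path, shortcutting it if it repeats a vertex. Only the relays and $MW$ label vertices are used. The expected load is at most $\gamma$ on a label vertex and at most $3N/(MW)=3\gamma/2$ on a relay. The requests are independent, so by the Chernoff bound, a load exceeds $3\gamma$ with probability at most $e^{-\gamma/2}$. Since $\gamma\ge g^2$, a union bound over the vertices completes the proof.
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then with probability at least $0.9$, every solution uses more than $BMW$ vertices or puts average load at least $\gamma g/8$ on the relays.
\end{lemma}
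\begin{proof}
We show that few requests can use a canonical path, and that few can use any other short path.

\begin{claim}\label{clm:canon}
With probability $1-o(1)$, for every set $S$ of at most $BMW$ label vertices, at most $N/4$ requests have a canonical path with both label vertices in $S$.
\end{claim}
\begin{proof}
Fix $S$ and let $p_{u,a}$ be the fraction of the copies of $(u,a)$ that belong to $S$. At most $M/40$ variables have $\sum_ap_{u,a}>40B$, and they touch at most a $1/20$ fraction of the edges. Give every other variable $u$ label $a$ with probability at least $p_{u,a}/(40B)$, independently. By Thm.~\ref{thm:lc}, the sum of $\sum_{(a,b)\in\Pi_{uv}}p_{u,a}p_{v,b}$ over the untouched edges is at most $(40B)^22^{-\zeta r}\le1/20$ times the number of all edges.

The expected number of requests with a canonical path of the stated kind is therefore at most $N/10$. By Hoeffding's inequality, this number exceeds $N/4$ with probability at most $e^{-N/25}\le e^{-MW|\Sigma|}$. There are at most $2^{MW|\Sigma|}$ sets $S$.
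\end{proof}

Consider the bipartite multigraph between the requests and the vertices of $G$ that has one edge for each slot. Call a request \emph{bad} if it lies on a cycle of this multigraph that contains at most $g+1$ requests. Two parallel edges count as a cycle.

\begin{claim}\label{clm:girth}
With probability at least $0.96$, at most $N/4$ requests are bad. If request $i$ is not bad, then every simple $s_i$--$t_i$ path with at most $g$ edges is one of its canonical paths.
\end{claim}
\begin{proof}
Two distinct slots receive the same vertex with probability at most $1/W$. For a fixed slot, the sum of these probabilities over all other slots is at most $2\gamma|\Sigma|$. Indeed, at most $W\gamma|\Sigma|$ slots are filled by copies of a given pair $(u,a)$, and at most $3|\Sigma|N$ slots are filled by the $MW$ relays.

A cycle through request $i$ with $j$ requests requires $j$ coincidences between disjoint pairs of slots, and these events are independent. Summing over the choices of slots, each of the first $j-1$ coincidences contributes a factor of at most $5|\Sigma|\cdot2\gamma|\Sigma|=D$. The one that closes the cycle contributes at most $(5|\Sigma|)^2/W$. Summing over $j\le g+1$, request $i$ is bad with probability at most $D^{g+3}/W=1/100$. The first assertion follows from Markov's inequality.

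If request $i$ is not bad, then its slots receive distinct vertices. So a simple $s_i$--$t_i$ path that uses only edges added by $i$ is canonical. Suppose that a simple $s_i$--$t_i$ path with at most $g$ edges uses other edges, and take a maximal subpath of such edges. Its two ends are distinct vertices that fill slots of $i$. They are connected in the multigraph through at most $g$ other requests, so $i$ is bad, a contradiction.
\end{proof}

Assume that both claims hold, and consider a solution that uses at most $BMW$ vertices. At least $N/2$ requests then use paths with more than $g$ edges. Each of these paths contains at least $g/2$ relays. The total load on the $MW$ relays is thus at least $Ng/4=MW\gamma g/8$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:hard}]
Take $\eta=\alpha$ and give every vertex the cost function $\gamma^{\alpha}+l^{\alpha}$. In the situation of Lem.~\ref{lem:yes}, the optimum is at most $2(1+3^{\alpha})MW\gamma^{\alpha}$. In the situation of Lem.~\ref{lem:no}, every solution pays at least $g^{\alpha}MW\gamma^{\alpha}$ in startup costs or, by convexity, at least $MW(\gamma g/8)^{\alpha}$ at the relays. The gap is $\Omega(g^{\alpha})=\Omega((\log n/\log\log n)^{\alpha})$. An algorithm whose ratio is smaller than this gap decides 3SAT with bounded error in time $n_0^{O(\log\log n_0)}$.
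\end{proof}

In \emph{node-capacitated network design} \cite{KNPS24}, one seeks a cheapest vertex set that supports all requests subject to a common vertex capacity. Take unit costs, capacity $3\gamma$, and a large constant $\eta$. Then Lem.~\ref{lem:yes} and~\ref{lem:no} give the following.

\begin{corollary}\label{cor:cap}
Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$, every polynomial time algorithm for node-capacitated network design that approximates the cost within a polylogarithmic factor violates the capacity by a factor of $\Omega(\log n/\log\log n)$.
\end{corollary}

\end{document}
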